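\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Colour-and-divide: A simple FPT branching algorithm\\ for maximum agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum agreement forest (MAF) measures how much two phylogenetic trees on the same species disagree. Mestel, Chaplick, Kelk and Meuwese showed that a MAF with $k$ components can be computed in time $O^*(2.846^k)$ for unrooted binary trees and $O^*(2.3391^k)$ for rooted ones, using a separate system of branching rules for each problem. We give a short, self-contained proof of both bounds. A single algorithm solves both problems in time $O^*((2+\varepsilon)^k)$ and polynomial space: it cuts one tree at a central edge, branches on two-colourings of the other tree, and recurses on the two sides. A finer count of the colourings gives time $O^*((\varphi+\varepsilon)^k)$, where $\varphi\approx1.618$ is the golden ratio. Shi et al.\ recently obtained this bound for rooted trees; for unrooted trees it appears to be new.
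\end{abstract}

\section{Introduction}

A phylogenetic tree records a hypothesis about the ancestry of a set $X$ of species, or \emph{taxa}, which label its leaves. Different genes often support different trees, and one then wants to know how large the conflict is. An \emph{agreement forest} divides $X$ into groups that span disjoint subtrees in each of two given trees, with each group having the same shape in both. A \emph{maximum agreement forest} (MAF) has as few groups as possible.

Finding a MAF is NP-hard for unrooted trees (uMAF) and for rooted trees (rMAF), but both problems are fixed parameter tractable (FPT) in the number $k$ of groups \cite{HJWZ,AS,BS}. For uMAF, branching algorithms achieved $O^*(4^k)$ \cite{HM} and then $O^*(3^k)$ \cite{CFS}. For rMAF they achieved $O^*(4^k)$ \cite{BMS}, $O^*(2.42^k)$ \cite{WBZ} and $O^*(2.3431^k)$ \cite{CFW}.\footnote{Whidden's thesis \cite{W} states a bound of $O^*(2^k)$ for rMAF; we know of no refereed version.} Mestel, Chaplick, Kelk and Meuwese \cite{MCKM} improved these bounds to $O^*(2.846^k)$ for uMAF and $O^*(2.3391^k)$ for rMAF. In November 2026, Shi et al.\ \cite{Shi} reached $O^*((\varphi+\varepsilon)^k)$ for rMAF, where $\varphi=(1+\sqrt5)/2$, with the rooted algorithm of \cite{MCKM} as a subroutine.

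\runin{Our Contribution.} We solve uMAF and rMAF in time $O^*(\alpha^k)$ and polynomial space, for every fixed $\alpha>2$ (Theorem~\ref{thm:main}). This implies both bounds of \cite{MCKM}. There is one branching rule, the same for both problems, and the proof uses no earlier algorithm, kernel or lemma.

The idea is to cut the first tree at an edge that divides the \emph{taxa} evenly. Up to a factor linear in $p$, there are at most $2^p$ relevant ways to divide the second tree accordingly with $p$ cuts. Each leaves two independent subproblems, and we simply give both of them the whole remaining budget. This wastes a constant factor at each level of the recursion. Since there are only $O(\log|X|)$ levels, the total waste is polynomial.

After some definitions in Section~\ref{sec:prelim}, Section~\ref{sec:existing} explains what we take from earlier work. Sections~\ref{sec:divide} and~\ref{sec:alg} contain the proof. Section~\ref{sec:phi}, which is not needed for the bounds of \cite{MCKM}, extends the result to every $\alpha>\varphi$. Section~\ref{sec:future} lists some open questions.

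\section{Preliminaries}\label{sec:prelim}

We identify each taxon with the vertex it labels, and call all other vertices \emph{unlabelled}. The notation $O^*$ hides factors polynomial in the size of the input.

\runin{Unrooted trees.} An \emph{unrooted binary phylogenetic tree} on $X$ has leaf set $X$, and its unlabelled vertices have degree 3. If $B$ is a non-empty set of taxa in one component of a forest $H$, the \emph{embedding} $H[B]$ is the smallest subtree containing $B$. By minimality, each unlabelled vertex of $H[B]$ has at least two neighbours in $H[B]$. Two trees are \emph{homeomorphic}, written $\cong$, if they have subdivisions that are isomorphic by a map fixing every taxon. Restricting this map shows that $H[B]\cong H'[B]$ implies $H[A]\cong H'[A]$ for every non-empty $A\subseteq B$.

\runin{Rooted trees.} In a \emph{rooted binary phylogenetic tree} on $X$, edges are directed from parents to children, the childless vertices are the taxa, and all other vertices have two children. Subdividing an edge keeps its direction, and in rMAF homeomorphisms must preserve directions. This is the only difference between the two problems that will concern us. In both, $T[B]\cong T'[B]$ is the condition usually written $T|B=T'|B$.

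\runin{Agreement forests.} The recursion needs slightly more general inputs. An \emph{instance} on $X$ is a pair $(T,G)$, where
\begin{itemize}
\item $T$ is a tree of maximum degree at most 3, with directed edges in the case of rMAF;
\item $G$ is a forest of rooted trees, in which every unlabelled vertex has one or two children;
\item in both $T$ and $G$ the set of taxa is $X$, and every taxon has degree at most 1.
\end{itemize}
Note that a taxon may be a root of $G$, and that every component of $G$ contains a taxon. Two rooted phylogenetic trees $T,T'$ form an instance. Two unrooted ones do so after we root $T'$ at any taxon; in uMAF the directions in $G$ serve only as bookkeeping, and homeomorphisms ignore them.

An \emph{agreement forest} of $(T,G)$ is a partition $F$ of $X$ into \emph{blocks} (often called components) such that
\begin{enumerate}
\item[(1)] each block $B$ lies in one component of $G$, and $T[B]\cong G[B]$;
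\item[(2)] the embeddings of the blocks are pairwise vertex-disjoint in $T$, and also in $G$.
\end{enumerate}
The partition into singletons is always an agreement forest. Let $c(G)$ be the number of components of $G$, and put $\cost(F)=|F|-c(G)\ge0$. We write $d(T,G)$ for the minimum cost, and call a forest attaining it \emph{optimal}. For two phylogenetic trees, an optimal forest is a MAF and $d(T,T')=k-1$.

\section{Existing branching strategies}\label{sec:existing}

This section is for comparison and attribution only.

\runin{Mestel et al.'s algorithms \cite{MCKM}.} These extend the classical approach of branching on a pair of sibling leaves \cite{WBZ,CFS}. Their SPLIT rule separates a tree according to a bipartition of its taxa with branching factor 2, and once the components no longer overlap they are solved independently. The saving depends on at least two components being non-trivial. Most of the proof consists of special rules, different for uMAF and rMAF, for the situations in which this fails. Lemma~\ref{lem:count} below is a version of their bound for SPLIT, phrased as a bottom-up colouring in the manner of Fitch \cite{F}.

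\runin{Shi et al.'s algorithm for rMAF \cite{Shi}.} This is the closest work to ours. It guesses a vertex of $T$ that balances the cuts of an unknown optimal solution, separates the forest by two-colour branching, and solves the resulting parts independently. Marker leaves allow a block that was cut by the separation to be restored, much as in cluster reduction \cite{LS}. The construction turns an $O^*(\beta^k)$ solver into an $O^*((\sqrt{\varphi\beta})^k)$ solver, and is applied a fixed number of times.

Balanced division, markers and the base $\varphi$ are thus all present in \cite{Shi}. Our departure is to balance the taxa instead of the optimum and to recurse down to constant size. Then no centre has to be guessed, no theory of where the cuts of an optimal solution lie is required, and no auxiliary solver is needed. The argument also applies unchanged to unrooted trees.

\section{Colour-and-divide}\label{sec:divide}

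Fix an instance $(T,G)$ and an edge $e$ of $T$ with taxa on both sides. Let $Y$ and $Z$ be the sets of taxa on the two sides.

\subsection{Colouring the forest}

A \emph{colouring} gives each vertex of $G$ one of the two colours $Y,Z$, so that every taxon has the colour of the set containing it, and
\begin{equation}\label{eq:inherit}
\text{every unlabelled vertex has the same colour as at least one of its children.}
\end{equation}
An edge is \emph{bichromatic} if its ends differ in colour. A \emph{fork} is a vertex with two children of different colours.

\begin{lemma}\label{lem:count}
At most $2^j$ colourings have exactly $j$ bichromatic edges. They can be listed in time $O^*(2^j)$ and polynomial space.
\end{lemma}
\begin{proof}
Colour the vertices in a fixed order in which children precede their parents. The colour of each vertex is forced, unless it is a fork, where there are two choices. Every fork has a bichromatic edge to a child, so there are at most $j$ forks. Hence the colouring is determined by a string of $j$ bits, padded with zeros if necessary, and we can try all such strings.
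\end{proof}

\subsection{Dividing into two instances}

A \emph{division} at $e$ consists of a colouring and, optionally, one bichromatic edge $f$, called the \emph{link}. Its \emph{price} $p$ is the number of bichromatic edges other than the link. We put $\ell=1$ if there is a link and $\ell=0$ otherwise.

A division defines two pairs $(T_Y,G_Y)$ and $(T_Z,G_Z)$. The trees $T_Y,T_Z$ are the two components of $T-e$, and $G_Y,G_Z$ are the subforests of $G$ induced by the two colours. If there is a link, we also subdivide each of $e$ and $f$ by a new taxon $s$, the \emph{marker}, and let each side keep its half of these two edges, ending in its own copy of $s$.

By \eqref{eq:inherit} every unlabelled vertex of $G$ keeps a child, so both pairs are instances. Neither has more vertices than $(T,G)$. Since $G$ has been severed at $p+\ell$ edges,
\begin{equation}\label{eq:comp}
c(G_Y)+c(G_Z)=c(G)+p+\ell .
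\end{equation}

The first lemma below shows that solutions of the two sides can always be combined. The second shows that some division loses nothing.

\begin{lemma}\label{lem:glue}
Given a division of price $p$, and agreement forests $F_Y$ of $(T_Y,G_Y)$ and $F_Z$ of $(T_Z,G_Z)$, we can construct in polynomial time an agreement forest of $(T,G)$ of cost at most $p+\cost(F_Y)+\cost(F_Z)$.
\end{lemma}
\begin{proof}
By \eqref{eq:comp} it suffices to find an agreement forest with at most $|F_Y|+|F_Z|-\ell$ blocks. If there is no link, take $F_Y\cup F_Z$; the two sides occupy disjoint parts of $T$ and of $G$.

If there is a link, also replace the two blocks $B_Y,B_Z$ containing $s$ by $B=(B_Y\cup B_Z)\setminus\{s\}$, discarding $B$ if it is empty. If one of $B_Y,B_Z$ equals $\{s\}$, then $B$ is a subset of the other and there is nothing to check. Otherwise, identifying the two copies of $s$ joins $T_Y[B_Y]$ and $T_Z[B_Z]$ into a subdivision of $T[B]$. It likewise joins $G_Y[B_Y]$ and $G_Z[B_Z]$ into a subdivision of $G[B]$. The homeomorphisms on the two sides both fix $s$, so they combine to give $T[B]\cong G[B]$. The embeddings of $B$ use only vertices that were used by $B_Y$ or $B_Z$, so they avoid all other blocks.
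\end{proof}

\begin{lemma}\label{lem:divide}
There is a division at $e$ whose price $p$ satisfies
\[p+d(T_Y,G_Y)+d(T_Z,G_Z)\le d(T,G).\]
\end{lemma}
\begin{proof}
Let $F$ be optimal. A block meeting both $Y$ and $Z$ uses $e$ in $T$, so there is at most one such block, $B^*$. For every other block $B$, give all of $G[B]$ the colour of the side containing $B$.

If $B^*$ does not exist, we use no link. If it does, call an edge $f$ of $G[B^*]$ \emph{suitable} if subdividing $e$ and $f$ by $s$, and cutting there, breaks $T[B^*]$ and $G[B^*]$ into two pairs of homeomorphic halves. A suitable edge exists: take isomorphic subdivisions of $T[B^*]$ and $G[B^*]$, pick an edge of the first that lies within $e$, and let $f$ be the edge containing its image. As the link, choose a suitable edge $f$ that is as close as possible to the root of its component. Give colour $Y$ to the half of $G[B^*]$ containing $B^*\cap Y$, and colour $Z$ to the other half.

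The vertices that lie in no embedding are unlabelled. Visit them, children before parents, and give each the colour of one of its children.

It remains to check \eqref{eq:inherit} for an unlabelled vertex $u$ of an embedding $G[B]$. Since $u$ has at least two neighbours in $G[B]$, it has a child there. So \eqref{eq:inherit} can fail only if $B=B^*$ and $f$ is the only edge of $G[B^*]$ from $u$ to a child. In that case $u$ has exactly one entering and one leaving edge in $G[B^*]$. The entering edge is then suitable too, since using it instead of $f$ changes the halves only by a subdivision. This contradicts the choice of $f$.

We therefore have a division. Replace $B^*$, if it exists, by $(B^*\cap Y)\cup\{s\}$ and $(B^*\cap Z)\cup\{s\}$, whose embeddings are the halves above. Every other block already has its embeddings within one side. This gives agreement forests $F_Y,F_Z$ of the two sides with $|F_Y|+|F_Z|=|F|+\ell$. By \eqref{eq:comp}, $p+\cost(F_Y)+\cost(F_Z)=\cost(F)$.
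\end{proof}

\section{Unrooted and rooted trees}\label{sec:alg}

\runin{High-level intuition.} A division of price $p$ uses $p$ units of the budget, and there are roughly $2^p$ such divisions. For $\alpha>2$ the total work over all prices is therefore a convergent series times $\alpha^b$, where $b$ is the budget. Its sum is the constant factor that we pay at each level.

\medskip
The algorithm is shown in Figure~\ref{fig:alg}. The two problems differ only in the homeomorphism test used in step~1.

\begin{figure}[ht]
\hrule\smallskip
\textsc{Algorithm} $\Solve(T,G,b)$, for an instance with $n$ taxa and an integer budget $b\ge0$.
\begin{enumerate}
\item If $n<12$, try all partitions of the taxa and return an optimal agreement forest.
\item Choose an edge $e$ of $T$ with at most $2n/3$ taxa on each side.
\item For each $p=0,\dots,b$ and each division at $e$ of price $p$, call $\Solve(T_Y,G_Y,b-p)$ and $\Solve(T_Z,G_Z,b-p)$, and combine the results by Lemma~\ref{lem:glue}.
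\item Return the smallest forest found, or the partition into singletons if there was none.
\end{enumerate}
\hrule
\caption{The algorithm for uMAF and rMAF.}\label{fig:alg}
\end{figure}

The edge in step~2 exists by the standard centroid argument. Suppose not, and point every edge of $T$ towards its side with more than $2n/3$ taxa. Some vertex $v$ has all its edges pointing towards it, so each branch at $v$ has fewer than $n/3$ taxa. But $v$ has at most three branches, and only one if it is itself a taxon. Thus there are fewer than $n$ taxa in total, a contradiction.

Including the marker, each recursive call has at most $2n/3+1\le3n/4$ taxa. So the recursion has depth at most $\log_{4/3}n$.

\begin{lemma}\label{lem:correct}
$\Solve(T,G,b)$ returns an agreement forest. If $d(T,G)\le b$, this forest is optimal.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n<12$ is clear. The first claim follows from Lemma~\ref{lem:glue}. For the second, take the division of Lemma~\ref{lem:divide}. Costs are non-negative, so $p\le b$, and both $d(T_Y,G_Y)$ and $d(T_Z,G_Z)$ are at most $b-p$. Hence this division is tried and both recursive calls return optimal forests. By Lemmas~\ref{lem:glue} and~\ref{lem:divide}, their combination has cost at most $d(T,G)$.
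\end{proof}

\begin{lemma}\label{lem:time}
For every fixed $\alpha>2$, $\Solve(T,G,b)$ with $b\le n$ runs in time $O^*(\alpha^b)$ and polynomial space.
\end{lemma}
\begin{proof}
A division of price $p$ has either $p$ bichromatic edges and no link, or $p+1$ bichromatic edges of which one is the link. By Lemma~\ref{lem:count} the number of such divisions is at most
\[D(p)=2^p+(p+1)2^{p+1},\]
and they can be listed in time $O^*(D(p))$. As $\alpha>2$, the sum $C=\sum_{p\ge0}D(p)\alpha^{-p}$ is a finite constant, and $C\ge1$.

Let $R_h(b)$ be the worst-case time of a call with budget $b$ and at most $h$ levels of recursion below it. Instances never grow, so for some polynomial $q$ in the size of the original input,
\[R_0(b)\le q,\qquad R_h(b)\le\sum_{p=0}^{b}D(p)\bigl(q+2R_{h-1}(b-p)\bigr).\]
Then $R_h(b)\le q(3C)^h\alpha^b$ by induction on $h$, because
\[R_h(b)\le\sum_{p=0}^{b}D(p)\cdot3q(3C)^{h-1}\alpha^{b-p}\le q(3C)^h\alpha^b .\]
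For $h\le\log_{4/3}n$ we have $(3C)^h\le n^{\log_{4/3}(3C)}$, which is polynomial in $n$. Finally, divisions are generated one at a time, so each level of the recursion needs only polynomial space.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\alpha>2$, uMAF and rMAF can be solved in time $O^*(\alpha^k)$ and polynomial space. In particular, uMAF can be solved in time $O^*(2.846^k)$ and rMAF in time $O^*(2.3391^k)$.
\end{theorem}
\begin{proof}
Run $\Solve(T,T',b)$ for $b=0,1,2,\dots$ until it returns a forest of cost at most $b$. By Lemma~\ref{lem:correct} this first happens at $b=d(T,T')=k-1$, and the forest is then a MAF. Lemma~\ref{lem:time} gives the time and space bounds.
\end{proof}

\section{Lowering the branching factor}\label{sec:phi}

The base 2 enters only through Lemma~\ref{lem:count}. To lower it, we show that almost every fork can be given the colour of its parent.

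Before step~2, remove every unlabelled vertex of $G$ that has just one child, joining that child to the vertex's parent if there is one. This changes neither $c(G)$ nor the set of agreement forests. Now every unlabelled vertex of $G$ has two children. Call a fork \emph{stray} if it has a parent of the other colour, or if it is a root of colour $Z$.

\begin{lemma}\label{lem:stray}
The division in Lemma~\ref{lem:divide} can be chosen to have at most two stray forks.
\end{lemma}
\begin{proof}
Start with the colouring built in that proof, and suppose that some stray fork $u$ lies in no embedding of a block of $F$. Switch the colour of $u$. It still agrees with one child, and its parent, if any, now agrees with it. So \eqref{eq:inherit} still holds. No embedding is affected, so the last paragraph of that proof still applies. The switch reduces the number of bichromatic edges or, if $u$ is a root, preserves that number and reduces the number of roots of colour $Z$. After finitely many switches, every stray fork therefore lies in an embedding.

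A fork that lies in an embedding and is not an end of the link has two neighbours of its own colour. Only one of them is a child, so the other is its parent, and the fork is not stray. Hence only the two ends of the link can be stray.
\end{proof}

\begin{lemma}\label{lem:fib}
In time $O^*((j+1)^2\varphi^j)$ and polynomial space we can generate a list of $O((j+1)^2\varphi^j)$ colourings with exactly $j$ bichromatic edges, which includes all those with at most two stray forks.
\end{lemma}
\begin{proof}
We again visit children before parents, but may now leave a fork \emph{open}, that is, uncoloured until its parent is visited. At a vertex $u$ we proceed as follows.
\begin{enumerate}
\item[(a)] If $u$ is a taxon, give it its prescribed colour. If it has an open child, give that child the same colour.
\item[(b)] If $u$ has two coloured children of the same colour, give it that colour.
\item[(c)] If $u$ has two coloured children of different colours, leave it open, or give it colour $Y$ if it is a root.
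\item[(d)] If $u$ is unlabelled and has an open child, branch on the colour of $u$, and give its open children that colour too.
\end{enumerate}
To allow for stray forks, we guess in advance up to two of the first $j$ occurrences of (c), together with a colour to assign to $u$ immediately at each of them. There are at most $(2j+1)^2$ guesses. Every completed run satisfies \eqref{eq:inherit}. A colouring with $j$ bichromatic edges has at most $j$ forks. If at most two of them are stray, the colouring is produced by guessing the occurrences of (c) at stray forks, with their colours, and following the colouring in (d).

Fix a guess, abandon a run as soon as it has created more than $j$ bichromatic edges, and output the completed runs with exactly $j$. Branching occurs only in (d), and colouring an open vertex creates a bichromatic edge to one of its children. So if both children of $u$ are open, each branch creates two bichromatic edges. If only one is open, the branch in which $u$ agrees with its other child creates one, and the opposite branch creates two. The number of runs, abandoned ones included, is thus bounded by the recurrence $L(j)=L(j-1)+L(j-2)$ with $L(-1)=L(-2)=1$. This gives $L(j)\le\varphi^{j+2}$.
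\end{proof}

\begin{theorem}\label{thm:phi}
For every fixed $\alpha>\varphi$, uMAF and rMAF can be solved in time $O^*(\alpha^k)$ and polynomial space.
\end{theorem}
\begin{proof}
In step~3, use only the colourings listed by Lemma~\ref{lem:fib}, with $j=p$ for divisions without a link and $j=p+1$ for those with one. Lemma~\ref{lem:correct} remains true by Lemma~\ref{lem:stray}. In the proof of Lemma~\ref{lem:time} we may now take $D(p)=O((p+1)^3\varphi^p)$, so $C$ is finite for every $\alpha>\varphi$. The rest of the argument is unchanged.
\end{proof}

\section{Future work}\label{sec:future}

The degree of our polynomial factor depends on $\alpha$, and we have made no attempt to keep it small. For $\alpha=2.3391$, the factor $(3C)^h$ in Lemma~\ref{lem:time} is about $n^{20}$. We therefore make no claim of practical efficiency, and it would be interesting to see whether division at a central edge can help existing solvers. On the theoretical side, can the base $\varphi$ be attained exactly, or beaten? And does a similar recursion work for non-binary trees, or for more than two trees?

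\begin{thebibliography}{99}
\small
\bibitem{AS} B.~L. Allen and M.~Steel. Subtree transfer operations and their induced metrics on evolutionary trees. \emph{Annals of Combinatorics} 5:1--15, 2001.

\bibitem{BMS} M.~Bordewich, C.~McCartin and C.~Semple. A 3-approximation algorithm for the subtree distance between phylogenies. \emph{Journal of Discrete Algorithms} 6:458--471, 2008.

\bibitem{BS} M.~Bordewich and C.~Semple. On the computational complexity of the rooted subtree prune and regraft distance. \emph{Annals of Combinatorics} 8:409--423, 2005.

\bibitem{CFS} J.~Chen, J.-H. Fan and S.-H. Sze. Parameterized and approximation algorithms for maximum agreement forest in multifurcating trees. \emph{Theoretical Computer Science} 562:496--512, 2015.

\bibitem{CFW} Z.-Z. Chen, Y.~Fan and L.~Wang. Faster exact computation of rSPR distance. \emph{Journal of Combinatorial Optimization} 29:605--635, 2015.

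\bibitem{F} W.~M. Fitch. Toward defining the course of evolution: minimum change for a specific tree topology. \emph{Systematic Zoology} 20:406--416, 1971.

\bibitem{HM} M.~Hallett and C.~McCartin. A faster FPT algorithm for the maximum agreement forest problem. \emph{Theory of Computing Systems} 41:539--550, 2007.

\bibitem{HJWZ} J.~Hein, T.~Jiang, L.~Wang and K.~Zhang. On the complexity of comparing evolutionary trees. \emph{Discrete Applied Mathematics} 71:153--169, 1996.

\bibitem{LS} S.~Linz and C.~Semple. A cluster reduction for computing the subtree distance between phylogenies. \emph{Annals of Combinatorics} 15:465--484, 2011.

\bibitem{MCKM} D.~Mestel, S.~Chaplick, S.~Kelk and R.~Meuwese. Split-or-decompose: Improved FPT branching algorithms for maximum agreement forests. arXiv:2409.18634, 2024.

\bibitem{Shi} F.~Shi, Y.~Peng, X.~Zeng, J.~Liu, Q.~Feng and J.~Wang. Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160, 2026.

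\bibitem{W} C.~Whidden. \emph{Efficient computation and application of maximum agreement forests}. PhD thesis, Dalhousie University, 2013.

\bibitem{WBZ} C.~Whidden, R.~G. Beiko and N.~Zeh. Fixed-parameter algorithms for maximum agreement forests. \emph{SIAM Journal on Computing} 42:1431--1466, 2013.
\end{thebibliography}

\end{document}
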